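\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uD}{{\cup D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Id}{Id}

\title{Chain Integral Solutions via Taylor Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

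\begin{abstract}
Let $Y_a$ be a Calabi-Yau or general type hypersurface, with arbitrary
singularities, in a smooth projective toric variety $X$ of dimension $n$ with
boundary $\uD$. Huang, Lian, Yau and Zhu proved that chain integrals identify
$H_n(X-Y_a,\uD-Y_a)$ with the space of solutions at $a$ to the associated
tautological system. We give a short proof of their theorem. The Taylor
coefficients of a solution define a linear functional on the top forms on
$X-Y_a$. By Cartan's formula and the algebraic de Rham theorem, this functional
is integration over a unique relative homology class. The proof does not use
holonomicity, regularity, direct images of D-modules or the Riemann-Hilbert
correspondence, and it also shows that formal solutions converge.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

{\it Our notation is that of \cite{HLYZ} wherever possible. Varieties and
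(co)homology groups are taken over $\C$.}
Consider a smooth connected projective variety $X$ of dimension $n$, acted on by
a connected algebraic group $G$ with Lie algebra $\fg$. Fix a very ample
$G$-linearized line bundle $\cL$, and put
\[
V^\vee=\Gamma(X,\cL),\qquad S=\Sym V^\vee=\bigoplus_{k\ge0}S_k .
\]
Let $I(\hat X)\subset S$ be the homogeneous ideal of $X\subset\bP(V)$. A point
$a\in V^\vee$ is written $f_a$ when viewed as a section. Its zero locus is $Y_a$,
and the complement $U_a=X-Y_a$ is smooth and affine.

A vector $p\in V^\vee$ defines a directional derivative $\partial_p$ on
$V^\vee$, and we extend $p\mapsto\partial_p$ to an algebra homomorphism
$S\to D_{V^\vee}$. For $A\in\End V^\vee$, let $\theta_A$ be the vector field
whose value at $v$ is $Av$. The {\it tautological system} $\tau$ of
\cite{LSY,LY}, with parameter $\beta_0$, is the quotient of $D_{V^\vee}$ by the
left ideal generated by
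\begin{equation}\label{tau}
\partial_p\quad(p\in I(\hat X)),\qquad \theta_{\Id}+1,\qquad
\theta_\xi\quad(\xi\in\fg).
\end{equation}
(In \cite{HLYZ}, $\theta_{\Id}$ is $Z(e)$ and $\theta_\xi$ is $-Z(\xi)$.) Thus
$\Hom_{D_{V^\vee}}(\tau,\cO^{an}_{V^\vee,a})$ is the space of holomorphic germs
at $a$ killed by these operators. A {\it formal solution} at $a$ is a formal
power series centered at $a$ which is killed by them.

There are two settings of geometric interest:
\begin{enumerate}
\item the CY case, in which $\cL=\omega_X^{-1}$ with its natural linearization;
\item the general type case, in which $\cL\otimes\omega_X$ is base point free
and $\tau$ is replaced by the system $\tau_{VW}$ recalled in \eqref{tauVW}.
\end{enumerate}
In the CY case, let $\Omega$ be the invariant section $1$ of
$\cL\otimes\omega_X=\cO_X$, so that $\Omega/f_a$ is a nowhere vanishing $n$-form
on $U_a$. Suppose that $X$ is toric, with torus $G=T$ and boundary divisor
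$\uD$. Then $\tau$ is a GKZ system \cite{GKZ}, and the periods of $\Omega/f_a$
over closed cycles do not in general give all its solutions. The main theorem of
Huang, Lian, Yau and Zhu \cite{HLYZ} supplies the others: for every $a$, the
{\it chain integral map}
\begin{equation}\label{chain map}
H_n(U_a,U_a\cap(\uD))\longrightarrow
\Hom_{D_{V^\vee}}(\tau,\cO^{an}_{V^\vee,a}),\qquad
C\longmapsto\Big(v\mapsto\int_C\frac{\Omega}{f_v}\Big)
\end{equation}
is an isomorphism. Their theorem also identifies both sides with a compactly
supported cohomology group of a perverse sheaf, and it has a general type
version.

The proof in \cite{HLYZ} starts from the work of Huang, Lian and Zhu \cite{HLZ},
which expresses $\tau$ as a direct image and applies the Riemann-Hilbert
correspondence. It then determines the module $D_X/D_X\ft$ by a calculation in
the Weyl algebra followed by holonomic duality. Huang, Lian, Yau and Yu
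\cite{HLYY} carried that proof over to log homogeneous varieties. Lee and Zhang
\cite{LZ1} found a second proof, which also treats singular toric varieties and
complete intersections; see \cite{LZ2} for fractional parameters. It rests on
Reichelt's description \cite{Reichelt} of a GKZ system as a Fourier-Laplace
transform, and on direct images of exponentially twisted D-modules.

In this paper we prove the theorem of \cite{HLYZ}, in both settings and at every
point $a$, by working on the single variety $U_a$. With $B_a=U_a\cap(\uD)$, the
argument is
\[
\{\text{formal solutions at }a\}\simeq
\left(\frac{\Omega^n(U_a)}{\ft\,\Omega^n(U_a)}\right)^{\!\vee}=
\left(\frac{\Omega^n(U_a)}{d\,\Omega^{n-1}(U_a,B_a)}\right)^{\!\vee}\simeq
H_n(U_a,B_a).
\]
Here $\Omega^q(U_a)$ is the space of regular algebraic $q$-forms, and
$\Omega^q(U_a,B_a)$ consists of those which pull back to zero on each component
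of $B_a$. The three steps are Taylor's formula, Cartan's formula and de Rham's
theorem. The series attached to a chain is the Taylor series of its integral.
Convergence is therefore automatic, and we never need to know that $\tau$ is
regular holonomic, or how $U_a$ varies with $a$. The one deep result used for
\eqref{chain map} is Grothendieck's de Rham theorem for a smooth affine variety,
with constant coefficients \cite{Gr}. It is a special case of the comparison
theorems for D-modules on which the earlier proofs depend.

The first step is known, although we prove it in full. Bloch, Huang, Lian,
Srinivas and Yau \cite[Thm.~2.9]{BHLSY}, building on Adolphson \cite{Adolphson},
described formal solutions by Lie algebra coinvariants. They also compared these
with de Rham cohomology for many homogeneous spaces, where there is no boundary.
The substitution \eqref{phi} below is the fiber at $a$ of the one in
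\cite[Lemma~2.6]{HLZ}. Lee \cite[\S3]{Lee} uses the same substitution for
nondegenerate Laurent polynomials, in a comparison with $H^n(T,T\cap Y_a)$ that
goes back to Batyrev \cite{Batyrev} and Stienstra \cite{Stienstra}. The third
step is standard in the theory of periods (see \cite{HM}), and we prove it as
well. Our contribution is to join the two by Lemma \ref{cartan}, and to observe
that this makes D-module theory unnecessary for \eqref{chain map}, even when
$Y_a$ is singular.

The paper is arranged as follows. In \S\ref{formal} we compute the formal
solutions for an arbitrary group $G$. In \S\ref{toric} we specialize to the
torus, and prove the CY case in Theorem \ref{main} and the general type case in
Theorem \ref{main general type}. In \S\ref{remarks} we record what the same
argument gives for other groups.

\section{Formal solutions to \texorpdfstring{$\tau$}{tau}}\label{formal}

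Let $\cL=\omega_X^{-1}$. Fix $a\in V^\vee$, and write $f=f_a$ and $U=U_a$. (If
$a=0$, then $U$ is empty and $\Omega^n(U)=0$.) To $\xi\in\fg$ we attach the
vector field on $X$ with flow $\exp(-t\xi)$, so that the natural action of $\xi$
on forms is the Lie derivative $\Lie_\xi$. Let $\fg\,\Omega^n(U)$ be the span of
the forms $\Lie_\xi\omega$, with $\xi\in\fg$ and $\omega\in\Omega^n(U)$. Define
a linear map $\phi:S\to\Omega^n(U)$ by
\begin{equation}\label{phi}
\phi(p)=\partial_p\Big(\frac{\Omega}{f_v}\Big)\Big|_{v=a}
=(-1)^kk!\,\frac{p\,\Omega}{f^{k+1}}\qquad(p\in S_k).
\end{equation}

\begin{prop}\label{taylor}
The rule
\[
(\partial_ps)(a)=\lambda(\phi(p))\qquad(p\in S)
\]
defines a linear bijection between the formal solutions $s$ to $\tau$ at $a$ and
the linear functionals $\lambda$ on $\Omega^n(U)/\fg\,\Omega^n(U)$.
\end{prop}

\begin{proof}
By Taylor's formula, a formal power series $s$ at $a$ is the same thing as a
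linear functional $\ell_s(p)=(\partial_ps)(a)$ on $S$. Extend $A\in\End V^\vee$
to a derivation of $S$. The identity $[\partial_p,\theta_A]=\partial_{Ap}$ holds
for $p\in S_1$, hence for all $p$ by the Leibniz rule. Since $\theta_A$ has the
value $Af$ at $a$, we obtain
\begin{equation}\label{leibniz}
\ell_{\theta_As}(p)=\ell_s\big(Ap+(Af)p\big),\qquad
\ell_{\partial_qs}(p)=\ell_s(pq).
\end{equation}
So $s$ is killed by the operators \eqref{tau} if and only if $\ell_s$ vanishes on
\begin{itemize}
\item[(i)] the ideal $I(\hat X)$;
\item[(ii)] the elements $(k+1)p+fp$, for $k\geq0$ and $p\in S_k$;
\item[(iii)] the elements $\xi p+(\xi f)p$, for $\xi\in\fg$ and $p\in S$.
\end{itemize}
It remains to show that $\phi$ identifies the quotient of $S$ by the span of
these elements with $\Omega^n(U)/\fg\,\Omega^n(U)$.

Every regular function on $U$ has the form $p/f^k$ with $p\in S_k$, and
$\Omega/f$ trivializes $\omega_U$. Hence $\phi$ is surjective. By \eqref{phi} it
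kills (i) and (ii), and we claim that these span its kernel. Modulo (ii), we may
replace $p\in S_k$ by $-fp/(k+1)\in S_{k+1}$. An element of $\ker\phi$ is
therefore congruent to a homogeneous one, say $q\in S_k$. As $\phi(q)=0$, the
section $q$ vanishes on $U$, so $fq$ vanishes on $X$. Thus
$q\equiv-fq/(k+1)\in I(\hat X)$, which proves the claim.

Finally, since $\Omega$ is invariant, for $p\in S_k$ we have
\[
\Lie_\xi\phi(p)=(-1)^kk!\left(\frac{(\xi p)\,\Omega}{f^{k+1}}
-(k+1)\frac{(\xi f)p\,\Omega}{f^{k+2}}\right)=\phi\big(\xi p+(\xi f)p\big).
\]
So $\phi$ maps the span of (iii) onto $\fg\,\Omega^n(U)$.
\end{proof}

\section{Solutions to GKZ systems as chain integrals}\label{toric}

In this section $X$ is a smooth projective toric variety and $G=T$ is its torus,
with Lie algebra $\ft$. The components $D_1,\dots,D_m$ of $\uD$ are smooth and
cross normally. The maximal cones of the fan give a covering of $X$ by charts
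$\C^n$. In each chart $\uD=\{z_1\cdots z_n=0\}$, and the vector fields
$z_i\partial_{z_i}$ form a basis of $\ft$.

Let $U$ be a smooth affine variety, and $B=B_1\cup\dots\cup B_m$ a union of
smooth divisors crossing normally. We allow $U$ and the $B_i$ to be empty or
disconnected. Put
\[
\Omega^q(U,B)=\ker\Big(\Omega^q(U)\to\bigoplus_i\Omega^q(B_i)\Big),\qquad
C_q(U,B)=C_q(U)\Big/\sum_iC_q(B_i),
\]
where $C_q$ denotes $C^\infty$ singular chains with complex coefficients. By
Stokes' formula, integration is a map of complexes
$\Omega^\bullet(U,B)\to C_\bullet(U,B)^\vee$. The pair that concerns us is
$(U_a,B_a)$, where $B_a$ is the union of the divisors $U_a\cap D_i$.

\begin{lem}\label{cartan}
We have $\ft\,\Omega^n(U_a)=d\,\Omega^{n-1}(U_a,B_a)$.
\end{lem}

\begin{proof}
For a top form $\omega$, Cartan's formula reads
$\Lie_\xi\omega=d\,\iota_\xi\omega$. So it is enough to show that the
contraction map $\ft\otimes\Omega^n(U_a)\to\Omega^{n-1}(U_a)$ has image
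$\Omega^{n-1}(U_a,B_a)$. Contraction and pullback are $\cO_X$-linear, and $U_a$
is affine, so we may check this in the charts of $X$. Write an $(n-1)$-form as
\[
\eta=\sum_i h_i\,\iota_{\partial_{z_i}}(dz_1\wedge\dots\wedge dz_n).
\]
Its pullback to $\{z_i=0\}$ vanishes exactly when $z_i$ divides $h_i$. This
holds for all $i$ exactly when $\eta$ is a sum of contractions of top forms with
the fields $z_i\partial_{z_i}$.
\end{proof}

We recall Grothendieck's theorem \cite[Thm.~1]{Gr}: {\it for a smooth affine
complex variety $U$, integration gives isomorphisms
$H^q(\Omega^\bullet(U))\simeq H_q(U)^\vee$.} The version for pairs follows from
the five lemma.

\begin{lem}\label{de Rham}
For $(U,B)$ as above, $C_\bullet(U,B)$ computes the singular homology of the
pair, and integration gives isomorphisms
$H^q(\Omega^\bullet(U,B))\simeq H_q(U,B)^\vee$.
\end{lem}

\begin{proof}
We use induction on $m$, for all $U$ at once. The case $m=0$ is Grothendieck's
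theorem, together with the fact that smooth chains compute the homology of a
manifold. For $m>0$, put $E=B_m$ and $B'=B_1\cup\dots\cup B_{m-1}$. The
induction hypothesis applies to $(U,B')$ and to $(E,E\cap B')$. Consider the
sequences
\begin{gather*}
0\to C_\bullet(E,E\cap B')\to C_\bullet(U,B')\to C_\bullet(U,B)\to0,\\
0\to\Omega^\bullet(U,B)\to\Omega^\bullet(U,B')\to\Omega^\bullet(E,E\cap B')\to0.
\end{gather*}

The first is exact, because $C_\bullet(U,B)$ has as a basis the simplices which
lie in no $B_i$. It maps to the sequence of singular chain complexes of the
triple $(U,B,B')$. We have $H_\bullet(E,E\cap B')\simeq H_\bullet(B,B')$ by
excision, since $U$ can be triangulated with the $B_i$ as subcomplexes. The five
lemma gives the first assertion.

In the second sequence only surjectivity needs proof, and this is a local
question because $U$ is affine. At a point of $E$, choose local parameters
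$z_1,\dots,z_N$ with $E=\{z_N=0\}$ and $B'=\{z_1\cdots z_r=0\}$, where $r<N$. A
form $\sum_Jh_J\,dz_J$ on $E$ pulls back to zero on each $\{z_i=0\}$, $i\le r$,
exactly when
\[
h_J=h'_J\prod_{i\le r,\ i\notin J}z_i
\]
for some regular functions $h'_J$ on $E$. Extending the $h'_J$ to $U$ gives the
required lift. Integration now maps the second exact sequence to the dual of the
first, and the five lemma gives the second assertion.
\end{proof}

These two lemmas and Proposition \ref{taylor} are all that is needed for
\eqref{chain map}. The statement in \cite{HLYZ} has a third term, which involves
$D_{X,\beta_0}=D_X/D_X\ft$ and its solution complex
\[
\cF=\Sol(D_{X,\beta_0})
=R\mathcal{H}om_{D_X^{an}}(D_{X,\beta_0}^{an},\cO_X^{an})[n].
\]
To compute that term we use two classical facts about the inclusion
$j:X-\uD\to X$ of the complement of a normal crossing divisor. The logarithmic
Poincar\'e lemma \cite[Prop.~3.1.8]{Deligne} gives a canonical quasi-isomorphism
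$\Omega^\bullet_{X^{an}}(\log\uD)\simeq Rj_*\C$. Poincar\'e-Verdier duality
\cite[Ch.~III]{KS}, with $\bD(Rj_*\C[n])=j_!\C[n]$, gives
$H^n_c(U,Rj_*\C)^\vee\simeq H^n(U,j_!\C)$ for every open $U\subset X$.

\begin{lem}\label{middle}
There is a canonical isomorphism $H^0_c(U_a,\cF|_{U_a})\simeq H_n(U_a,B_a)$.
\end{lem}

\begin{proof}
Right multiplication by the commuting vector fields in $\ft$ defines a Koszul
complex $D_X^{an}\otimes\bigwedge^\bullet\ft$. In a chart, its associated graded
complex for the order filtration is the Koszul complex of the symbols
$z_1\zeta_1,\dots,z_n\zeta_n$, which form a regular sequence. Hence it is a free
resolution of $D^{an}_{X,\beta_0}$, and $\cF[-n]$ is the complex
$\cO_X^{an}\otimes\bigwedge^\bullet\ft^\vee$. The basis dual to the
$z_i\partial_{z_i}$ consists of the closed forms $dz_i/z_i$, so this complex is
$\Omega^\bullet_{X^{an}}(\log\uD)$. Therefore $\cF\simeq Rj_*\C[n]$, and
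\[
H^0_c(U_a,\cF|_{U_a})^\vee\simeq H^n(U_a,j_!\C)=H^n(U_a,B_a).
\]
The (co)homology of a pair of algebraic varieties is finite dimensional, so we
may dualize.
\end{proof}

We can now prove the CY case, where $\cL=\omega_X^{-1}$.

\begin{thm}[Huang-Lian-Yau-Zhu]\label{main}
Let $a\in V^\vee$ be arbitrary. Every formal solution to $\tau$ at $a$
converges, and the chain integral map \eqref{chain map} is well defined and
bijective. Hence there are canonical isomorphisms
\[
\Hom_{D_{V^\vee}}(\tau,\cO^{an}_{V^\vee,a})\simeq H^0_c(U_a,\cF|_{U_a})\simeq
H_n(U_a,U_a\cap(\uD)).
\]
\end{thm}

\begin{proof}
An $n$-form pulls back to zero on any divisor, so
$\Omega^n(U_a,B_a)=\Omega^n(U_a)$. By Lemmas \ref{cartan} and \ref{de Rham}, the
map $C\mapsto\int_C$ identifies the finite dimensional space $H_n(U_a,B_a)$ with
the dual of $\Omega^n(U_a)/\ft\,\Omega^n(U_a)$. By Proposition \ref{taylor}, we
get a bijection $C\mapsto s_C$ from $H_n(U_a,B_a)$ to the space of formal
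solutions, characterized by
\[
(\partial_ps_C)(a)=\int_C\phi(p)\qquad(p\in S).
\]
Represent $C$ by a cycle of $C_\bullet(U_a,B_a)$, and lift this to a chain in
$U_a$. The chain has compact support, so it lies in $U_v$ for all $v$ near $a$,
and $\int_C\Omega/f_v$ is holomorphic in $v$. Differentiating under the integral
sign and using \eqref{phi}, we see that its Taylor series at $a$ is $s_C$. Thus
the chain integral depends only on the class $C$ and solves $\tau$, and every
formal solution is the Taylor series of the chain integral of exactly one class.
Lemma \ref{middle} supplies the middle term.
\end{proof}

We turn to the general type case. Let $\cL$ be very ample, with
$\cL\otimes\omega_X$ base point free, and put
$W^\vee=\Gamma(X,\cL\otimes\omega_X)$. A point $b\in W^\vee$ is written $g_b$
when viewed as a section. Let $\cI\subset\tilde S=S\otimes\Sym W^\vee$ be the
bihomogeneous ideal of the image of $X$ in $\bP(V)\times\bP(W)$. Define
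$\partial_P$ and $\theta_\xi$ on $V^\vee\times W^\vee$ as before, and let
$\theta_V,\theta_W$ be the Euler fields of the two factors. The system
$\tau_{VW}$ of \cite[\S6]{HLZ} is defined by the operators
\begin{equation}\label{tauVW}
\partial_P\quad(P\in\cI+\Sym^2W^\vee),\qquad\theta_V+1,\qquad\theta_W-1,\qquad
\theta_\xi\quad(\xi\in\fg).
\end{equation}

\begin{thm}[Huang-Lian-Yau-Zhu]\label{main general type}
Let $(a,b)\in V^\vee\times W^\vee$ be arbitrary. Every formal solution to
$\tau_{VW}$ at $(a,b)$ converges, and sending $C$ to the germ of
$(v,w)\mapsto\int_Cg_w/f_v$ is a bijection from $H_n(U_a,B_a)$ to the space of
solutions. Hence there are canonical isomorphisms
\[
\Hom_{D_{V^\vee\times W^\vee}}(\tau_{VW},\cO^{an}_{V^\vee\times W^\vee,(a,b)})
\simeq H^0_c(U_a,\cF|_{U_a})\simeq H_n(U_a,U_a\cap(\uD)).
\]
\end{thm}

\begin{proof}
The three lemmas use nothing about $\cL$ except that $U_a$ is affine. So the
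proof of Theorem \ref{main} applies once we have Proposition \ref{taylor} for
$\tau_{VW}$, with
\[
\phi:\tilde S\to\Omega^n(U_a),\qquad
\phi(P)=\partial_P(g_w/f_v)\big|_{(v,w)=(a,b)}.
\]
Put $f=f_a$ and $g=g_b$. For $P$ of bidegree $(k,d)$ we have
\[
\phi(P)=\frac{(-1)^kk!}{f^{k+1}}\cdot
\begin{cases}gP,&d=0,\\ P,&d=1,\\ 0,&d\ge2.\end{cases}
\]
By \eqref{leibniz}, applied on $V^\vee\times W^\vee$, the formal solutions are
the functionals on $\tilde S$ which vanish on
\begin{itemize}
\item[(i)] $\cI$, and all elements with $d\ge2$;
\item[(ii)] $(k+1)P+fP$ and $(d-1)P+gP$, for $P$ of bidegree $(k,d)$;
\item[(iii)] $\xi P+(\xi f)P+(\xi g)P$, for $\xi\in\fg$ and $P\in\tilde S$.
\end{itemize}

By base point freeness, the forms $g_w/f$ generate the $\cO(U_a)$-module
$\Omega^n(U_a)$. Hence $\phi$ is surjective. The formula for $\phi$ shows that
it kills (i) and (ii). Modulo these, we may discard the terms with $d\ge2$,
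replace a term $P$ with $d=0$ by $gP$, and then raise $k$ as before. An element
of $\ker\phi$ is thus congruent to some $Q$ of bidegree $(k,1)$. Then $Q$
vanishes on $U_a$, and $Q\equiv-fQ/(k+1)\in\cI$. So (i) and (ii) span
$\ker\phi$. In each of the three cases for $d$, the Leibniz rule gives
\[
\Lie_\xi\phi(P)=\phi\big(\xi P+(\xi f)P+(\xi g)P\big).
\]
Therefore $\phi$ identifies the quotient of $\tilde S$ by the span of
(i)--(iii) with $\Omega^n(U_a)/\fg\,\Omega^n(U_a)$, as required.
\end{proof}

\begin{rmk}\label{any G}
Like Proposition \ref{taylor}, the computation of formal solutions just made is
valid for any $X$ and $G$.
\end{rmk}

\section{Concluding remarks}\label{remarks}

In proving that the chain integral map is bijective, we used the torus only in
Lemma \ref{cartan}. For other groups, the failure of that lemma measures the
failure of the theorem.

\begin{thm}\label{other groups}
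Let $X$, $G$ and $\cL$ be as in either setting of \S\ref{intro}, and let $\uD$
be a $G$-stable simple normal crossing divisor, possibly empty. The chain
integral map from $H_n(U_a,B_a)$ to the space of formal solutions is injective,
and its cokernel is the dual of
\[
d\,\Omega^{n-1}(U_a,B_a)\big/\fg\,\Omega^n(U_a).
\]
If $\fg$ generates $T_X(-\log\uD)$ over $U_a$, then every formal solution is a
chain integral.
\end{thm}

\begin{proof}
Repeat the calculation in Lemma \ref{cartan}, using local parameters in which
$\uD=\{z_1\cdots z_r=0\}$. It shows that contraction identifies
$\Omega^{n-1}(U_a,B_a)$ with $\Gamma(U_a,T_X(-\log\uD)\otimes\omega_X)$. The
vector fields in $\fg$ are tangent to each component of $\uD$. Hence
$\fg\,\Omega^n(U_a)\subset d\,\Omega^{n-1}(U_a,B_a)$, with equality under the
last hypothesis. As in the proof of Theorem \ref{main} (see also Remark
\ref{any G}), the chain integral map is the transpose of the surjection
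\[
\Omega^n(U_a)/\fg\,\Omega^n(U_a)\longrightarrow
\Omega^n(U_a)/d\,\Omega^{n-1}(U_a,B_a).\qedhere
\]
\end{proof}

The last assertion recovers the theorem of \cite{HLYY} on log homogeneous
varieties. When $\uD$ is empty it gives the holonomic rank formula for
projective homogeneous spaces, conjectured in \cite{BHLSY} and proved in
\cite{HLZ}.

For a nonzero cokernel, consider the example in \cite[\S4]{HLYZ}. Here
$X=\bP^1$, the group $G$ acts by translations, $\uD=\{\infty\}$, and
\[
\frac{\Omega}{f_a}=\frac{dz}{a_1z^2+a_0z+a_2},\qquad a_1\neq0 .
\]
The space $\Omega^0(U_a,B_a)$ is the maximal ideal $\fm\subset\cO(U_a)$ of
$\infty$. The field $\partial_z$ has a double zero at $\infty$ and no other
zero, so $\fg\,\Omega^1(U_a)=d(\fm^2)$. The cokernel is therefore dual to
$\fm/\fm^2$, and it is spanned by the functional which evaluates a $1$-form at
$\infty$. Applied to $\Omega/f_a$, this functional gives a multiple of $1/a_1$,
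the additional solution found in \cite{HLYZ}.

\begin{thebibliography}{99}

\bibitem{Adolphson} A. Adolphson, \emph{Hypergeometric functions and rings
generated by monomials}, Duke Math. J. {\bf 73} (1994), 269--290.

\bibitem{Batyrev} V. Batyrev, \emph{Variations of the mixed Hodge structure of
affine hypersurfaces in algebraic tori}, Duke Math. J. {\bf 69} (1993),
349--409.

\bibitem{BHLSY} S. Bloch, A. Huang, B.H. Lian, V. Srinivas and S.-T. Yau,
\emph{On the holonomic rank problem}, J. Differential Geom. {\bf 97} (2014),
11--35. arXiv:1302.4481.

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES
{\bf 40} (1971), 5--57.

\bibitem{GKZ} I. Gel'fand, M. Kapranov and A. Zelevinsky, \emph{Hypergeometric
functions and toral manifolds}, Funct. Anal. Appl. {\bf 23} (1989), 94--106.

\bibitem{Gr} A. Grothendieck, \emph{On the de Rham cohomology of algebraic
varieties}, Publ. Math. IH\'ES {\bf 29} (1966), 95--103.

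\bibitem{HLYY} A. Huang, B.H. Lian, S.-T. Yau and C. Yu, \emph{Period integrals
of local complete intersections and tautological systems}, arXiv:1801.01194.

\bibitem{HLYZ} A. Huang, B.H. Lian, S.-T. Yau and X. Zhu, \emph{Chain integral
solutions to tautological systems}, arXiv:1508.00406.

\bibitem{HLZ} A. Huang, B.H. Lian and X. Zhu, \emph{Period integrals and the
Riemann-Hilbert correspondence}, J. Differential Geom. {\bf 104} (2016),
325--369. arXiv:1303.2560.

\bibitem{HM} A. Huber and S. M\"uller-Stach, \emph{Periods and Nori Motives},
Springer, 2017.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds},
Springer, 1990.

\bibitem{Lee} T.-J. Lee, \emph{On the hyperplane conjecture}, arXiv:2610.26186.

\bibitem{LZ1} T.-J. Lee and D. Zhang, \emph{$A$-hypergeometric systems and
relative cohomology}, arXiv:1902.01536.

\bibitem{LZ2} T.-J. Lee and D. Zhang, \emph{Twisted GKZ hypergeometric functions
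and relative cohomology}, arXiv:2302.08430.

\bibitem{LSY} B.H. Lian, R. Song and S.-T. Yau, \emph{Period integrals and
tautological systems}, J. Eur. Math. Soc. {\bf 15} (2013), 1457--1483.

\bibitem{LY} B.H. Lian and S.-T. Yau, \emph{Period integrals of CY and general
type complete intersections}, Invent. Math. {\bf 191} (2013), 35--89.

\bibitem{Reichelt} T. Reichelt, \emph{Laurent polynomials, GKZ-hypergeometric
systems and mixed Hodge modules}, Compos. Math. {\bf 150} (2014), 911--941.

\bibitem{Stienstra} J. Stienstra, \emph{Resonant hypergeometric systems and
mirror symmetry}, Integrable Systems and Algebraic Geometry (Kobe/Kyoto, 1997),
412--452, World Scientific, 1998. arXiv:alg-geom/9711002.

\end{thebibliography}
\end{document}
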